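\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmoneprime}{Theorem 1$'$}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{corthree}{Corollary 3}
\newtheorem*{propone}{Proposition 2.1}
\newtheorem*{proptwo}{Proposition 2.2}
\newtheorem*{lemthree}{Lemma 2.3}
\newtheorem*{lemA}{Lemma A.1}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{A short proof of the negative mass theorem for the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Robin mass of a closed surface at a point is the finite part of the Green function of the Laplacian at that point. Okikiolu proved that every conformal class on the $2$-torus contains a metric whose Robin mass is constant and is smaller than that of the round sphere of equal area. We give a short, self-contained proof which treats all conformal classes at once. We minimize an Onofri-type functional over functions of one variable, where compactness is automatic, and bound the minimum using the single test function $t^2/L-2\log\cosh t$. The proof needs no estimates for the period of a differential equation, no blow-up analysis and no machine computation.
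\end{abstract}

\maketitle

\section*{Section 1. Introduction, Results and Plan of the Proof}

Let $(M,g)$ be a closed, connected Riemannian surface with area element $dA$, area $A$, distance $d$ and non-negative Laplace--Beltrami operator $\Delta=\Delta_g$. Its Green function $G(p,q)$ is determined by
\[
\Delta_q G(p,q)=\delta_p-\frac1A,\qquad\qquad \int_M G(p,q)\,dA(q)=0. \tag{1.1}
\]
The \emph{Robin mass} $m_g(p)$ and the regularized trace of $\Delta^{-1}$ are defined by
\[
m_g(p)=\lim_{q\to p}\Big(G(p,q)+\frac1{2\pi}\log d(p,q)\Big),\qquad
\trace\Delta_g^{-1}=\int_M m_g\,dA. \tag{1.2}
\]
Multiplying $g$ by a constant $c>0$ leaves $G$ unchanged, and so adds $(\log c)/4\pi$ to the mass. We write $m_{S^2,A}$ for the Robin mass of the round sphere of area $A$.

Morpurgo [M] deduced from the sharp logarithmic Hardy--Littlewood--Sobolev inequality [B], [CL] that round metrics minimize $\trace\Delta^{-1}$ on $S^2$ when the area is fixed. Steiner [S] interpreted this as a positive mass theorem. Okikiolu [O2] discovered that on the torus one can always go below the spherical value.

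\begin{thmone}[Okikiolu]
For every metric of area $A$ on the $2$-torus $T$, there is a smooth conformal metric $g$ of area $A$ such that $m_g$ is constant and $m_g<m_{S^2,A}$.
\end{thmone}

Our purpose is to give a simple proof of Theorem 1. We first recall its two consequences from [O2].

\begin{thmtwo}
On the metrics of area $A$ in any conformal class on $T$, the functional $\trace\Delta^{-1}$ attains its minimum at a metric whose Robin mass is constant and less than $m_{S^2,A}$.
\end{thmtwo}

\begin{corthree}
Let $\Delta$ and $dA$ belong to the minimizing metric of Theorem 2. If $\int_Te^\psi\,dA=A$ and $\int_T\psi e^\psi\,dA$ is finite, then
\[
\frac1A\int_T e^\psi\Delta^{-1}e^\psi\,dA\le\frac1{4\pi}\int_T\psi e^\psi\,dA ,
\]
where $\Delta^{-1}$ is the operator with kernel $G$. For every $\psi\in C^\infty(T)$,
\[
\log\Big(\frac1A\int_Te^\psi\,dA\Big)\le\frac1{16\pi}\int_T\psi\Delta\psi\,dA+\frac1A\int_T\psi\,dA .
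\]
\end{corthree}

These follow from Theorem 1 just as in [O2], by the following general result [O1, Theorems 1 and 1$'$, Corollary 4(a)]. Suppose that a conformal class on a closed, connected surface contains a metric of area $A$ with $\trace\Delta^{-1}<A\,m_{S^2,A}$. Then the infimum of $\trace\Delta^{-1}$ over the metrics of area $A$ in the class is attained by a smooth metric of constant Robin mass, and this metric satisfies both inequalities above. Theorem 1 supplies the hypothesis. We add nothing to this deduction, and [O1] is not used in our proof of Theorem 1.

There are three earlier approaches to Theorem 1. The original proof [O2] uses the flat metric on short tori. On long tori it uses periodic solutions of $\phi''=8\pi(1-e^\phi)$, and most of the work goes into asymptotically sharp estimates relating the period to the maximum of $\phi$. A second proof [O3] covers every positive genus. It applies a theorem of Ding, Jost, Li and Wang [DJLW], which rests on blow-up analysis for the mean field equation; see also [NT]. The approach closest to ours is that of Doyle and Steiner [DS]. They give a long rectangular torus the metric of a sphere with two polar caps removed, and they evaluate the trace, in terms of dilogarithms, with Mathematica. Their abstract reports an addendum which observes that these tori beat the sphere and outlines how to recover Okikiolu's result with a conformal factor depending on one variable.

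We borrow from all three. The use of one-variable conformal factors comes from [DS] and [O2], and the relation between the trace and the functional $J$ below appears in [O3]. Our test function is essentially the potential of the Doyle--Steiner metric, which is computed in [DS]. The simplification comes from inserting this potential into $J$, instead of inserting the metric into the trace. The troublesome integrals then cancel, and one crude estimate handles every torus. Minimizing $J$ in one variable makes the mass constant at no further cost.

\medskip
\noindent\textbf{Proof of Theorem 1.}
We reduce the theorem to a statement about functions of one variable. By scaling we may take $A=1$. By uniformization, $T$ is conformal to $\mathbb C/\Lambda$ for a lattice $\Lambda$. Rotate and dilate $\Lambda$ so that $2\pi i$ is a shortest non-zero vector. Complete this vector to a basis with $\omega=2L+i\alpha$, where $L>0$ and $|\alpha|\le\pi$. Since $|\omega|\ge2\pi$,
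\[
L\ge\frac{\sqrt3\,\pi}2>\frac52 .
\]
Write $z=t+i\theta$. The flat metric of unit area is $g_0=|dz|^2/(4\pi L)$, and we mark the objects belonging to it with the subscript $0$. A $2L$-periodic function $u(t)$ defines a function on $T$, for which
\[
\Delta_0u=-4\pi L\,u'',\qquad\qquad
\int_Tu\,dA_0=\av u:=\frac1{2L}\int_{-L}^Lu\,dt .
\]
Put $r=e^{-2L}$. The flat mass $m_0$ is constant, and the classical formulas derived in the Appendix give
\[
4\pi(m_0-m_{S^2,1})\le\frac L3-\log(4L)+1-4\sum_{n=1}^\infty\log(1-r^n). \tag{1.3}
\]

Suppose now that $\phi(t)$ is a smooth $2L$-periodic solution of
\[
\phi''=\frac2L(1-e^\phi),\qquad\text{that is,}\qquad\Delta_0\phi=8\pi(e^\phi-1). \tag{1.4}
\]
Integrating gives $\av{e^\phi}=1$, so the metric $g=e^\phi g_0$ has unit area. We claim that its Green function is
\[
G(p,q)=G_0(p,q)-\frac{\phi(p)+\phi(q)}{8\pi}+\frac{\av{\phi(1+e^\phi)}}{8\pi}. \tag{1.5}
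\]
Recall that the measure $(\Delta u)\,dA$ is conformally invariant. For the right side of (1.5), as a function of $q$, this measure is
\[
\delta_p-dA_0-(e^\phi-1)\,dA_0=\delta_p-dA .
\]
Also, (1.4) gives $\int_TG_0(p,q)e^{\phi(q)}\,dA_0(q)=(\phi(p)-\av\phi)/8\pi$, so the right side of (1.5) integrates to zero against $dA=e^\phi dA_0$. Both conditions in (1.1) hold, and the claim is proved.

As $q\to p$ we have $\log d(p,q)=\log d_0(p,q)+\phi(p)/2+o(1)$. The terms in $\phi(p)$ therefore cancel when (1.5) is substituted into (1.2), leaving
\[
4\pi m_g(p)=4\pi m_0+\tfrac12\av{\phi(1+e^\phi)}\qquad\text{for all }p\in T. \tag{1.6}
\]
(This is a special case of the conformal change formula for the mass; see [S].) In particular $m_g$ is constant. In view of (1.3) and (1.6), Theorem 1 is a consequence of the following.

\begin{thmoneprime}
For every $L\ge5/2$, equation (1.4) has a smooth $2L$-periodic solution $\phi$ such that, with $r=e^{-2L}$,
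\[
\tfrac12\av{\phi(1+e^\phi)}+\frac L3-\log(4L)+1-4\sum_{n=1}^\infty\log(1-r^n)
<-\log\Big(1+\frac1{18L}\Big). \tag{1.7}
\]
\end{thmoneprime}

\begin{remarks}
1. The substitutions $L=\pi b^2$ and $t=2\pi by$, together with a translation of the maximum of $\phi$ to the origin, show that this contains Theorem 1$'$ of [O2].

2. We obtain the explicit gap $m_{S^2,A}-m_g>\frac1{4\pi}\log\big(1+\frac1{18L}\big)$. The constant $18$ has not been optimized.
\end{remarks}

\noindent\textbf{Plan of the proof of Theorem 1$'$.}
On the Sobolev space $H^1=H^1(\mathbb R/2L\mathbb Z)$, consider
\[
J(u)=\frac L4\av{(u')^2}+\av u-\log\av{e^u}. \tag{1.8}
\]
Proposition 2.1 shows that $J$ has a minimizer $\phi$ solving (1.4), and that the first term of (1.7) equals $\min J$. So any test function bounds that term from above. We use
\[
v(t)=\frac{t^2}L-2\log\cosh t,\qquad -L\le t\le L. \tag{1.9}
\]
The second term is there because $(\sech^2t)\,|dz|^2$ is the round metric on the cylinder $\mathbb C/2\pi i\mathbb Z$. The first nearly cancels its slope at $t=\pm L$, where the ends are glued. Proposition 2.2 evaluates $J(v)$. Lemma 2.3 shows that the term $t^2/L$ produces a gain of order $1/L$, which outweighs the losses of order $e^{-2L}$.

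\section*{Section 2. Auxiliary Results and Their Proofs}

\begin{propone}
The functional $J$ attains its minimum on $H^1$ at a smooth solution $\phi$ of (1.4), and $J(\phi)=\frac12\av{\phi(1+e^\phi)}$.
\end{propone}

\begin{proof}
Adding a constant to $u$ does not change $J(u)$, so we may minimize over functions with $\av u=0$. Such a function vanishes somewhere. Hence, with $s=\av{(u')^2}^{1/2}$, we have $\max|u|\le2L\av{|u'|}\le2Ls$, and so
\[
J(u)\ge\frac L4s^2-2Ls .
\]
Thus $J$ is bounded below, and a minimizing sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and, by the Arzel\`a--Ascoli theorem, uniformly. Along it the first term of $J$ is lower semicontinuous and the other two converge, so the limit is a minimizer.

Add a constant to obtain a minimizer $\phi$ with $\av{e^\phi}=1$. Its first variation vanishes:
\[
\frac L2\av{\phi'w'}=\av{(e^\phi-1)w}\qquad\text{for all }w\in H^1 .
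\]
This is the weak form of (1.4). Since $\phi$ is continuous, the equation shows that $\phi$ is $C^2$, and then inductively that it is smooth. Taking $w=\phi$ gives
\[
J(\phi)=\tfrac12\av{(e^\phi-1)\phi}+\av\phi=\tfrac12\av{\phi(1+e^\phi)}.\qedhere
\]
\end{proof}

\begin{proptwo}
The periodic extension of the function $v$ in (1.9) lies in $H^1$, and
\[
J(v)+\frac L3-\log(4L)+1\le-\log I,\qquad\text{where}\quad I=\int_0^Le^{t^2/L}\sech^2t\,dt .
\]
\end{proptwo}

\begin{proof}
Since $v$ is even, its periodic extension is Lipschitz. We have $\av{e^v}=I/L$, and
\begin{align*}
\frac L4\av{(v')^2}&=\int_0^L\Big(\frac tL-\tanh t\Big)^2dt
=\frac{4L}3-\tanh L-\frac2L\int_0^Lt\tanh t\,dt,\\
\av v&=\frac L3-\frac2L\int_0^L\log\cosh t\,dt .
\end{align*}
The two remaining integrands add up to the derivative of $t\log\cosh t$. Therefore
\[
J(v)=\frac{5L}3-\tanh L-2\log\cosh L+\log L-\log I .
\]
Substituting $\tanh L=1-\frac{2r}{1+r}$ and $2\log\cosh L=2L-\log4+2\log(1+r)$, we get
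\[
J(v)+\frac L3-\log(4L)+1=2\Big(\frac r{1+r}-\log(1+r)\Big)-\log I .
\]
The result follows because $\log(1+r)\ge r/(1+r)$.
\end{proof}

\begin{lemthree}
If $L\ge5/2$, then $\displaystyle I\prod_{n=1}^\infty(1-r^n)^4>1+\frac1{18L}$.
\end{lemthree}

\begin{proof}
Since $e^{t^2/L}\ge1+t^2/L\ge1+(\tanh^2t)/L$,
\[
I\ge\tanh L+\frac{\tanh^3L}{3L}\ge\Big(1+\frac1{3L}\Big)\tanh^3L .
\]
Now $\tanh L\ge1-2r$. Since $r<1/2$, we also have $\prod(1-r^n)\ge1-\sum r^n\ge1-2r>0$. By Bernoulli's inequality $(1-2r)^7\ge1-14r$, and so
\[
I\prod_{n=1}^\infty(1-r^n)^4\ge\Big(1+\frac1{3L}\Big)(1-14r)
=1+\frac{1-14(3L+1)e^{-2L}}{3L}.
\]
The function $14(3L+1)e^{-2L}$ is decreasing for $L\ge5/2$. Its value at $5/2$ is $119e^{-5}$, which is less than $5/6$ because $e^5>2.7^5>143$.
\end{proof}

\noindent\textbf{Proof of Theorem 1$'$.}
Take $\phi$ from Proposition 2.1, so that $\frac12\av{\phi(1+e^\phi)}=J(\phi)\le J(v)$. By Proposition 2.2, the left side of (1.7) is at most $-\log\big(I\prod(1-r^n)^4\big)$. Lemma 2.3 now gives (1.7). This proves Theorem 1$'$, and with it Theorem 1. \qed

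\begin{remark}
The first non-zero eigenvalue of $\Delta_0$ is $\lambda_1=4\pi^3/L$, and
\[
J\big(\varepsilon\cos(\pi t/L)\big)=\Big(\frac{\pi^2}{8L}-\frac14\Big)\varepsilon^2+O(\varepsilon^4).
\]
So if $\lambda_1<8\pi$, then $\min J<0$, and (1.6) gives $m_g<m_0$. We recover the observation of [O2] that in this case the minimizer in Theorem 2 is not flat.
\end{remark}

\section*{Appendix. Green Functions of the Flat Torus and the Round Sphere}

The following formulas are classical. The first is equivalent to Kronecker's first limit formula. We derive both directly.

\begin{lemA}
With $\kappa=e^{-\omega}$,
\[
4\pi m_0=\frac L3-\log(4\pi L)-4\sum_{n=1}^\infty\log|1-\kappa^n|,\qquad\quad
4\pi m_{S^2,1}=-\log\pi-1 .
\]
Since $|1-\kappa^n|\ge1-r^n$, these imply (1.3).
\end{lemA}

\begin{proof}
The theta product
\[
P(z)=(1-e^{-z})\prod_{n=1}^\infty(1-\kappa^ne^{-z})(1-\kappa^ne^z)
\]
is entire and $2\pi i$-periodic. Its zeros are simple and are the points of $\Lambda$. Shifting the index gives $P(z+\omega)=-e^zP(z)$. Hence
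\[
\Gamma(z)=\frac{t^2}{2L}-t+\frac L3-2\log|P(z)|
\]
is $\Lambda$-periodic, because the shift by $\omega$ adds $2t$ to the polynomial and $-2t$ to the last term. On $T$ it satisfies $\Delta_0\Gamma=4\pi(\delta_0-1)$.

Next, $\Gamma$ has mean zero on the fundamental domain $0<t<2L$, $0\le\theta<2\pi$. Indeed, the polynomial has mean $2L/3-L+L/3=0$. For fixed $t\in(0,2L)$, each factor of $P$ has the form $1-ce^{\pm i\theta}$ with $|c|<1$, so $\log|P|$ has mean zero in $\theta$. Thus $4\pi G_0(p,q)=\Gamma(q-p)$. As $z\to0$,
\[
\Gamma(z)=-\log|z|^2+\frac L3-4\sum_{n=1}^\infty\log|1-\kappa^n|+o(1),
\]
and $|z|^2=4\pi L\,d_0(0,z)^2$. This gives the formula for $m_0$.

On the sphere of radius $1$, put $\sigma=\sin^2(d(p,q)/2)$. As a function of $q$, it satisfies $\Delta(-\log\sigma)=4\pi\delta_p-1$. It is also uniformly distributed on $[0,1]$ with respect to area, so $-\log\sigma$ has mean $1$. Hence $4\pi G=-\log\sigma-1$, and $4\pi m_{S^2,4\pi}=\log4-1$. Rescaling to unit area subtracts $\log(4\pi)$.
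\end{proof}

\end{document}
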